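\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\fJ}{\mathfrak J}

\title[Chow Stability of K3 Surfaces]{A Short Proof of Chow Stability for K3 Surfaces with ADE Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J28, 14L24; Secondary 14J10}
\keywords{K3 surfaces, Chow stability, ADE singularities, Castelnuovo's bound}

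\begin{document}

\begin{abstract}
Z.~Li recently proved that polarized K3 surfaces with ADE singularities
are Chow stable when embedded by a large power of the polarization,
with a threshold cubic in the degree. We give a shorter proof, which
also lowers the threshold to a quadratic one. The Chow weight is
bounded through the integral of a single function, which measures the
excess in Clifford's inequality. That integral is estimated using the
Hodge index theorem and Castelnuovo's genus bound.
\end{abstract}
\maketitle

\section{Introduction}

To construct a moduli space as a quotient of a Chow variety or a
Hilbert scheme, one must know that the varieties in question are GIT
stable. For high pluricanonical embeddings, this goes back to
Mumford \cite{Mumford} in the case of curves and to Gieseker
\cite{Gieseker} in the case of surfaces of general type. The moduli
spaces of polarized K3 surfaces were constructed by Viehweg
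\cite{Viehweg} with other linearizations. For the standard
linearizations, the main results are the following.
\begin{itemize}
\item Shah \cite{Shah2,Shah4} treated degrees $2$ and $4$, and Li and
Tian \cite{LiTian} treated complete intersections of degrees $6$ and $8$.
\item Morrison \cite{Morrison} obtained Hilbert stability in Picard
number one and degree at least $12$.
\item Donaldson's theorem on balanced embeddings \cite{Donaldson}
gives an analytic proof that every smooth polarized K3 surface is
asymptotically Chow stable.
\item Z.~Li \cite{Li} found an algebraic proof which is effective and
allows ADE singularities. This answered a question of Pandharipande.
\end{itemize}

The purpose of this paper is to simplify the proof of Li's theorem.
We obtain it in the following form.

\begin{theorem}\label{thm:main}
Let $X$ be a complex projective K3 surface with at worst ADE
singularities, and let $L$ be an ample line bundle on $X$ of degree
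$L^2=2d$. The embedding of $X$ by $|rL|$ is Chow stable for every
integer
\[
 r\ge r_0(d)=4\cdot10^8\,d^2.
\]
\end{theorem}

The thresholds in \cite{Li} are $2^{31}(2d+1)^3$ in general and
$2^{24}(2d+1)^3$ for smooth $X$. Since $(2d+1)^3\ge27d^2$ and
$27\cdot2^{24}>4\cdot10^8$, the one above is smaller than both for
every $d$.

\subsection{Strategy of the Proof}
A one-parameter subgroup gives a weighted basis of $H^0(X,rL)$. Let
$n(\rho)$ count the weights that are at most $\rho$. Let $2f(\rho)$ be
the largest self-intersection of a convex combination of moving parts
whose average weight is at most $\rho$. Stability follows from a lower
bound for the integral of
\[
 \Delta(\rho)=f(\rho)+2-n(\rho).
\]
We cut this integral at the weight $\theta$ where $f$ reaches three
quarters of its maximum. Below $\theta$, only pencils can make
$\Delta$ negative, and they cost at most $6d\theta$. Above $\theta$,
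the average of $\Delta$ is at least $1/2$, and $\Delta\ge100d$ on a set
of measure at least $\theta/12$. Adding these contributions proves
the theorem.

The framework is that of Mumford and Morrison, and several ideas come
from \cite{Li}: the function $f$ and the inequality of
Proposition~\ref{prop:contact}, the mixing of a pencil with a class of
positive square, and the use of the Clifford and Castelnuovo
inequalities together with a count of fixed divisors. No result of
\cite{Li} is assumed. The proof is shorter for four reasons.
\begin{enumerate}
\item We integrate directly in the weight. This removes the inverse
function, the shifted comparisons with their exceptional index sets,
and the Riemann sum analysis of \cite[\S\S3.5, 4.1, 4.2]{Li}.
\item We need Castelnuovo's bound only for large subspaces, and these
define birational maps by linear algebra. Double covers and the
classification of surfaces of small sectional genus, used in
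\cite[Lemma~3.3]{Li}, do not arise.
\item A count of sections replaces the mixed multiplicity estimates
and the approximation argument of \cite[\S\S2.2--2.3]{Li}.
\item We count fixed divisors through the components of one hyperplane
section, without constructing an ample divisor on the resolution as in
\cite[\S4.3]{Li}.
\end{enumerate}

\subsection{Organization of the paper}
Section~\ref{sec:criterion} turns Mumford's criterion into an
inequality for $\int\Delta$. Section~\ref{sec:geometry} contains the
facts about linear systems that we need, none of which involves the
weights. Section~\ref{sec:proof} estimates the integral.

\section{The Numerical Criterion}\label{sec:criterion}

We fix $(X,L)$ and $r\ge r_0(d)$ as in Theorem~\ref{thm:main}, and put
\[
 a=dr^2,\qquad N=a+2.
\]
Let $S\to X$ be the minimal resolution, a smooth K3 surface. Pullbacks
of $L$ are again written $L$. Recall that $h^0(X,kL)=dk^2+2$ for
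$k\ge1$, and that $kL$ is very ample on $X$ for $k\ge3$; see
\cite{SaintDonat} and \cite[Chapter~2]{Huybrechts}.

\subsection{Weighted Flags}

\begin{definition}
A \emph{weighted flag} consists of a basis $z_1,\dots,z_N$ of
$H^0(X,rL)$ and integers
\[
 0=u_1\le u_2\le\dots\le u_N=T,\qquad T>0.
\]
We write $V_j=\langle z_1,\dots,z_j\rangle$. Let $t$ be the affine
coordinate on $\PP^1$, and let
$\cL=\cO_X(rL)\boxtimes\cO_{\PP^1}(T\cdot\infty)$. The sections
$t^iz_j$ with $u_j\le i\le T$ generate a subsheaf $\fJ\cL$, where $\fJ$
is an ideal on $X\times\PP^1$ that is trivial away from $t=0$. The
\emph{degree of contact} $e$ is defined by
\[
 \chi(\cL^k/\fJ^k\cL^k)=\frac e6k^3+O(k^2).
\]
\end{definition}

\begin{theorem}[Mumford {\cite[Theorem~2.9]{Mumford}}]\label{thm:mumford}
The surface $X\subset\PP^{N-1}$, of degree $2a$, is Chow stable
exactly when
\[
 e<\frac{6a}{N}\sum_{j=1}^Nu_j
\]
holds for all weighted flags.
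\end{theorem}

\subsection{Moving Parts and Their Convex Combinations}
Fix a weighted flag. Let $\sigma:Y\to S$ be a composition of point
blowups on which the base ideals of all the $V_j$ become invertible.
Let $A\sim rL$ be the divisor of $z_1$ on $Y$, let $D_j$ be the fixed
divisor of $V_j$ on $Y$, and put $B_j=A-D_j$. The space $V_j$
generates $\cO_Y(B_j)$, so the \emph{moving part} $B_j$ is nef, and
\[
 0=B_1\le B_2\le\dots\le B_N=A.
\]
A convex combination $Q=\sum\lambda_jB_j$ is given the \emph{weight}
$\sum\lambda_ju_j$. Since $Q$ is nef and $Q\le A$, we have
$0\le Q^2\le A\cdot Q\le A^2=2a$.

\begin{definition}
For $\rho\ge0$, let $f(\rho)$ be the maximum of $Q^2/2$ over the convex
combinations $Q$ of weight at most $\rho$. Put
\[
 n(\rho)=\#\{j:u_j\le\rho\},\qquad \Delta(\rho)=f(\rho)+2-n(\rho).
\]
\end{definition}

The function $f$ is nondecreasing, and
\begin{equation}\label{eq:basic}
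 B_{n(\rho)}^2/2\le f(\rho)\le a=f(T).
\end{equation}
Mixing $Q$ with $B_1=0$, which has weight $0$, shows that
$f(\rho)\ge(\rho/\rho')^2f(\rho')$ for $0\le\rho<\rho'$. Therefore
\begin{equation}\label{eq:lipschitz}
 0\le f(\rho')-f(\rho)\le\frac{2a}{\rho'}(\rho'-\rho).
\end{equation}
In particular, $f$ is continuous on $(0,\infty)$.

\subsection{Reduction to an Integral}
The following inequality is \cite[Proposition~2.6]{Li}. We prove it by
counting sections weight by weight, as is usual for filtered linear
series (cf.~\cite{BoucksomChen}).

\begin{proposition}\label{prop:contact}
We have $e\le6\int_0^T(a-f(\rho))\,d\rho$.
\end{proposition}

\begin{proof}
On the blowup of $\fJ$, the sheaf $\fJ\cL$ induces a globally generated
line bundle $\cM$, and $\chi(\cM^k)=\chi(\fJ^k\cL^k)$ for $k\gg0$. Thus
\[
 e=(\cL^3)-(\cM^3)=6aT-(\cM^3).
\]
Pull $\cM$ back to a smooth projective birational model that also
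dominates $Y\times\PP^1$. As $\cM$ is nef,
$h^0(\cM^k)/k^3\to(\cM^3)/6$ there
\cite[Corollary~1.4.41]{Lazarsfeld}.

For $0\le i\le kT$, let $h_k(i)$ be the maximum of
$h^0(Y,\sum k_jB_j)$ over integers $k_j\ge0$ with $\sum k_j=k$ and
$\sum k_ju_j\le i$. The ideal generated by $\fJ$ on
$Y\times\mathbb A^1$ contains $t^{u_j}\cO(-D_j)$ for each $j$. Hence,
for such $k_j$, multiplication by $t^i$ embeds
\[
 H^0\Bigl(Y,\sum k_jB_j\Bigr)=H^0\Bigl(Y,kA-\sum k_jD_j\Bigr)
\]
in $H^0(\cM^k)$. Different powers of $t$ give independent subspaces, so
\[
 \frac{h^0(\cM^k)}{k^3}\ge\frac1{k^3}\sum_{i=0}^{kT-1}h_k(i)
 =\int_0^T\frac{h_k(\lfloor k\rho\rfloor)}{k^2}\,d\rho.
\]

Given $\rho$, let $Q=\sum\lambda_jB_j$ attain $f(\rho)$. Take
$k_j=\lfloor k\lambda_j\rfloor$ for $j\ge2$ and
$k_1=k-\sum_{j\ge2}k_j$. Since $u_1=0$, we have
$\sum k_ju_j\le\lfloor k\rho\rfloor$. The divisor $D=\sum k_jB_j$ is
effective, so $h^2(D)\le h^0(K_Y)=1$, and $D-kQ$ has bounded
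coefficients. Riemann--Roch gives $h^0(D)\ge k^2f(\rho)-O(k)$. By
Fatou's lemma, $(\cM^3)/6\ge\int_0^Tf\,d\rho$.
\end{proof}

\begin{corollary}\label{cor:criterion}
To prove Theorem~\ref{thm:main}, it suffices to show that every
weighted flag satisfies
\begin{equation}\label{eq:goal}
 \int_0^T\Delta\,d\rho>2\int_0^T\Bigl(1-\frac fa\Bigr)d\rho.
\end{equation}
\end{corollary}

\begin{proof}
We have $\sum u_j=\int_0^T(N-n(\rho))\,d\rho$. Since $N=a+2$,
Proposition~\ref{prop:contact} gives
\[
 \sum_ju_j-\frac{Ne}{6a}
 \ge\int_0^T\Bigl(\frac Naf-n\Bigr)d\rho
 =\int_0^T\Delta\,d\rho-2\int_0^T\Bigl(1-\frac fa\Bigr)d\rho.
\]
Now apply Theorem~\ref{thm:mumford}.
\end{proof}

\section{Estimates for Linear Subsystems}\label{sec:geometry}

For $1\le n\le N$, let $\varphi_n:Y\to\PP^{n-1}$ be the morphism
defined by $V_n$, and put
\[
 \kappa_n=B_n^2-2(n-2),\qquad M_n=\sigma_*B_n.
\]

\subsection{Moving Parts of Square Zero}

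\begin{lemma}\label{lem:pencil}
If $B_n^2=0$, then $n-1\le2dr$, and every convex combination $Q$ of the
$B_j$ satisfies
\[
 Q\cdot B_n\ge r(n-1)\frac{Q^2}{4a}.
\]
\end{lemma}

\begin{proof}
We may assume $n\ge2$. The image of $\varphi_n$ is then a nondegenerate
curve, of degree at least $n-1$. So the pullback of a general
hyperplane has at least $n-1$ components, none of which is contracted
in $X$. This gives
\[
 n-1\le L\cdot B_n\le L\cdot A=2dr.
\]
Put $x=(Q\cdot B_n)/(A\cdot B_n)\ge0$. The class $Q-xA$ is orthogonal to
the nonzero isotropic class $B_n$, so $(Q-xA)^2\le0$ by the Hodge index
theorem. Hence $Q^2\le2xA\cdot Q\le4ax$. It remains to use
$Q\cdot B_n=xr\,L\cdot B_n\ge xr(n-1)$.
\end{proof}

\subsection{Moving Parts of Positive Square}

\begin{lemma}\label{lem:clifford}
If $B_n^2>0$, then $n\ge3$ and $\kappa_n\ge0$.
\end{lemma}

\begin{proof}
The image of $\varphi_n$ is a surface, so $n\ge3$. By Bertini, the
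pullback $C$ of a general hyperplane is smooth and irreducible. The
bundle $\cO_C(B_n)$ has degree $B_n^2$ and at least $n-1$ independent
sections. It is special, because $K_C-B_n|_C\sim K_Y|_C$ is effective.
Clifford's theorem gives $n-2\le B_n^2/2$.
\end{proof}

\begin{lemma}\label{lem:large}
If $n\ge2N/3$, then $\varphi_n$ is birational onto its image. If
moreover $\kappa_n<n-4$, then
\[
 0\le M_n^2-B_n^2\le9\kappa_n^2.
\]
\end{lemma}

\begin{proof}
Let $s,s'\in H^0(X,3L)$ be nonzero. The requirement $sw,s'w\in V_n$
imposes at most $2(N-n)$ linear conditions on $w\in H^0(X,(r-3)L)$.
As $r\ge17$,
\[
 2(N-n)\le2N/3<d(r-3)^2+2,
\]
so there is a solution $w\ne0$. Thus $s/s'$ is a ratio of two elements
of $V_n$. These ratios generate $\mathbb C(X)$, since $3L$ is very
ample. This proves the first claim.

Castelnuovo's bound \cite[Chapter~III, \S2]{ACGH} says that if a smooth
curve of genus $g$ maps birationally onto a nondegenerate curve of
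degree $b$ in $\PP^m$, and $b-1=q(m-1)+\varepsilon$ with
$0\le\varepsilon<m-1$, then
$g\le\binom q2(m-1)+q\varepsilon$. Apply it to the pullback $C$ of a
general hyperplane under $\varphi_n$. Here $m=n-2$ and
$b=2m+\kappa_n$. Since $0\le\kappa_n<m-2$, we have $q=2$ and
$\varepsilon=\kappa_n+1$, so $g\le m+2\kappa_n+1$. By adjunction,
\[
 K_Y\cdot B_n=2g-2-b\le3\kappa_n.
\]
Let $E_\alpha$ be the total transforms of the exceptional curves of the
blowups in $\sigma$. Then $K_Y=\sum E_\alpha$ and
$B_n=\sigma^*M_n-\sum m_\alpha E_\alpha$, where
$m_\alpha=B_n\cdot E_\alpha\ge0$. Consequently
\[
 M_n^2-B_n^2=\sum m_\alpha^2\le\Bigl(\sum m_\alpha\Bigr)^2
 =(K_Y\cdot B_n)^2\le9\kappa_n^2.\qedhere
\]
\end{proof}

\subsection{Counting Divisors on the Minimal Resolution}

\begin{lemma}\label{lem:count}
There are at most $170dr$ distinct divisors among $M_1,\dots,M_N$.
\end{lemma}

\begin{proof}
For an effective divisor $D$, let $\|D\|$ be the sum of its
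coefficients. Since $0=M_1\le\dots\le M_N$, it is enough to show that
$\|M_N\|\le161dr$.

Write $M_N=G+Z\sim rL$, where $Z$ consists of the components contracted
in $X$. Then $\|G\|\le L\cdot G=2dr$. Irreducible curves on $S$ have
square at least $-2$, so $G^2\ge-2\|G\|^2$. As $L\cdot Z=0$,
\[
 -Z^2=2a-G^2\le2dr^2+8d^2r^2\le10d^2r^2.
\]
The Picard number of $S$ is at most $20$, so there are at most $19$
contracted curves. They form ADE diagrams with Coxeter numbers
$h\le36$. The largest adjacency eigenvalue of such a diagram is
$2\cos(\pi/h)$ \cite[\S3.1]{BrouwerHaemers}, so the eigenvalues of its
Cartan matrix are at least $2-2\cos(\pi/36)>1/132$. By Cauchy--Schwarz,
\[
 \|Z\|^2\le19\cdot132\,(-Z^2)\le(159dr)^2.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Among the convex combinations $Q$ of the $B_j$ with $Q^2\ge3a/2$,
choose one of least weight. Call it $Q_*$, and call its weight
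$\theta$. Thus $f(\rho)\ge3a/4$ if and only if $\rho\ge\theta$. Since
$f$ is continuous on $(0,\infty)$, we have $f(\theta)=3a/4$ unless
$\theta=0$. Also $f>3a/4$ near $T$, so $\theta<T$ and
\begin{equation}\label{eq:rhs}
 2\int_0^T\Bigl(1-\frac fa\Bigr)d\rho<2\theta+\frac{T-\theta}2.
\end{equation}
We show that $\int_0^T\Delta\,d\rho$ is at least the right-hand side.

\subsection{The Integral over Small Weights}

\begin{proposition}\label{prop:low}
We have $\int_0^\theta\Delta\,d\rho\ge-6d\theta$.
\end{proposition}

\begin{proof}
Put $c=3/r$ and $\bar f=\min\{f,2dr\}$. We claim that
\begin{equation}\label{eq:shift}
 \Delta(\rho)\ge\bar f(\rho)-\bar f(\rho+c\theta).
\end{equation}
Let $n=n(\rho)$. If $B_n^2>0$, then $\Delta(\rho)\ge\kappa_n/2\ge0$ by
\eqref{eq:basic} and Lemma~\ref{lem:clifford}, and the claim holds
because $\bar f$ is nondecreasing. If $B_n^2=0$, consider
$(1-c)B_n+cQ_*$, which has weight at most $\rho+c\theta$.
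Lemma~\ref{lem:pencil} and $r\ge27$ give
\[
 f(\rho+c\theta)\ge c(1-c)\,Q_*\cdot B_n\ge\frac98(1-c)(n-1)\ge n-1.
\]
The same lemma gives $n-1\le2dr$. Hence $\bar f(\rho+c\theta)\ge n-1$,
and \eqref{eq:shift} follows. Integrating it, we find
\[
 \int_0^\theta\Delta\,d\rho
 \ge\int_0^{c\theta}\bar f\,d\rho
   -\int_\theta^{\theta+c\theta}\bar f\,d\rho
 \ge-2dr\cdot c\theta=-6d\theta.\qedhere
\]
\end{proof}

\subsection{The Integral over Large Weights}
Put $\eta=100d$. Above $\theta$, the inequality $\Delta<\eta$ confines
$f$ to a small set of values. By \eqref{eq:lipschitz}, the function $f$
cannot pass quickly through the other values.

\begin{lemma}\label{lem:measure}
The set $\Omega=\{\rho\in[\theta,T):\Delta(\rho)\ge\eta\}$ has Lebesgue
measure at least $\theta/12$.
\end{lemma}

\begin{proof}
We may assume $\theta>0$. Let $\rho\in[\theta,T)\setminus\Omega$ and
$n=n(\rho)$. Since $\eta\le a/12$, the inequality $\Delta(\rho)<\eta$
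and \eqref{eq:basic} give
\[
 n>\frac{3a}4+2-\eta\ge\frac{2N}3,\qquad
 \kappa_n\le2\Delta(\rho)<2\eta<n-4.
\]
So Lemmas~\ref{lem:large} and~\ref{lem:clifford} apply, and
\[
 0\le\frac{M_n^2-B_n^2}2\le18\eta^2,\qquad
 0\le f(\rho)-\frac{B_n^2}2=\Delta(\rho)-\frac{\kappa_n}2<\eta.
\]
Thus $f(\rho)$ lies in the interval
$[M_n^2/2-18\eta^2,\ M_n^2/2+\eta]$. By Lemma~\ref{lem:count}, the union
of these intervals has measure at most
\[
 170dr\cdot19\eta^2=3.23\cdot10^7d^3r\le\frac a{12},
\]
where we used $r\ge4\cdot10^8d^2$.

On $[\theta,T)$, the function $f$ takes every value in $[3a/4,a)$.
Hence $f(\Omega)$ has measure at least $a/4-a/12=a/6$. By
\eqref{eq:lipschitz}, $f$ is Lipschitz on $[\theta,T]$ with constant
$2a/\theta$, so $\Omega$ has measure at least $\theta/12$.
\end{proof}

The last estimate interpolates between consecutive moving parts, as in
\cite[\S4]{Mumford} and in Xiao's method for slope inequalities
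\cite{Xiao,BarjaStoppino}.

\begin{proposition}\label{prop:high}
We have
\[
 \int_\theta^T\Delta\,d\rho\ge\frac{T-\theta}2+\frac{(\eta-1)\theta}{12}.
\]
\end{proposition}

\begin{proof}
For $\rho\in[\theta,T)$ and $n=n(\rho)$, define
$\tau=\tau(\rho)\in[0,1)$ by $\rho=(1-\tau)u_n+\tau u_{n+1}$. We claim
that $\Delta(\rho)\ge\tau$. If $B_n^2=0$, Lemma~\ref{lem:pencil} gives
$\Delta(\rho)\ge3a/4+1-2dr\ge1$. Otherwise $B_{n+1}^2\ge B_n^2>0$, and
Lemma~\ref{lem:clifford} gives
\[
 B_n^2\ge2n-4>0,\qquad B_{n+1}^2\ge2n-2.
\]
By the Hodge index theorem, the integer $B_n\cdot B_{n+1}$ is greater
than $2n-4$. The combination $(1-\tau)B_n+\tau B_{n+1}$ has weight
$\rho$, so
\[
 2f(\rho)\ge(1-\tau)^2(2n-4)+2\tau(1-\tau)(2n-3)+\tau^2(2n-2)
 =2(n-2+\tau).
\]
This proves the claim.

On each nonempty interval $[u_n,u_{n+1})\cap[\theta,T)$, the function
$\tau$ is nonnegative and increases linearly to $1$, so its average is
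at least $1/2$. Finally, $\Delta-\tau\ge\eta-1$ on $\Omega$, and
Lemma~\ref{lem:measure} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Propositions~\ref{prop:low} and~\ref{prop:high} add up to
\[
 \int_0^T\Delta\,d\rho
 \ge\frac{T-\theta}2+\Bigl(\frac{100d-1}{12}-6d\Bigr)\theta
 \ge\frac{T-\theta}2+2\theta.
\]
Together with \eqref{eq:rhs}, this gives \eqref{eq:goal} for every
weighted flag. The theorem follows from Corollary~\ref{cor:criterion}.
\qed

\begin{thebibliography}{ACGH85}

\bibitem[ACGH85]{ACGH}
E.~Arbarello, M.~Cornalba, P.~A. Griffiths, and J.~Harris,
\emph{Geometry of algebraic curves, Vol.~I}, Grundlehren Math. Wiss.
267, Springer, 1985.

\bibitem[BS12]{BarjaStoppino}
M.~A. Barja and L.~Stoppino,
\emph{Stability conditions and positivity of invariants of fibrations},
arXiv:1212.4769.

\bibitem[BC11]{BoucksomChen}
S.~Boucksom and H.~Chen,
\emph{Okounkov bodies of filtered linear series},
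Compos. Math. \textbf{147} (2011), 1205--1229.

\bibitem[BH12]{BrouwerHaemers}
A.~E. Brouwer and W.~H. Haemers,
\emph{Spectra of graphs}, Universitext, Springer, 2012.

\bibitem[Don01]{Donaldson}
S.~K. Donaldson,
\emph{Scalar curvature and projective embeddings, I},
J. Differential Geom. \textbf{59} (2001), 479--522.

\bibitem[Gie77]{Gieseker}
D.~Gieseker,
\emph{Global moduli for surfaces of general type},
Invent. Math. \textbf{43} (1977), 233--282.

\bibitem[Huy16]{Huybrechts}
D.~Huybrechts,
\emph{Lectures on K3 surfaces}, Cambridge Stud. Adv. Math. 158,
Cambridge University Press, 2016.

\bibitem[Laz04]{Lazarsfeld}
R.~Lazarsfeld,
\emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Li26]{Li}
Z.~Li,
\emph{Chow stability of polarized K3 surfaces with ADE singularities},
arXiv:2611.17901.

\bibitem[LT21]{LiTian}
Z.~Li and Z.~Tian,
\emph{Moduli space of quasi-polarized K3 surfaces of degree 6 and 8},
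Chinese Ann. Math. Ser.~B \textbf{42} (2021).

\bibitem[Mor99]{Morrison}
I.~Morrison,
\emph{Stability of Hilbert points of generic K3 surfaces},
Centre de Recerca Matem\`atica, Publ. 401, 1999.

\bibitem[Mum77]{Mumford}
D.~Mumford,
\emph{Stability of projective varieties},
Enseign. Math. (2) \textbf{23} (1977), 39--110.

\bibitem[SD74]{SaintDonat}
B.~Saint-Donat,
\emph{Projective models of K-3 surfaces},
Amer. J. Math. \textbf{96} (1974), 602--639.

\bibitem[Sha80]{Shah2}
J.~Shah,
\emph{A complete moduli space for K3 surfaces of degree 2},
Ann. of Math. (2) \textbf{112} (1980), 485--510.

\bibitem[Sha81]{Shah4}
J.~Shah,
\emph{Degenerations of K3 surfaces of degree 4},
Trans. Amer. Math. Soc. \textbf{263} (1981), 271--308.

\bibitem[Vie95]{Viehweg}
E.~Viehweg,
\emph{Quasi-projective moduli for polarized manifolds}, Springer, 1995.

\bibitem[Xia87]{Xiao}
G.~Xiao,
\emph{Fibered algebraic surfaces with low slope},
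Math. Ann. \textbf{276} (1987), 449--466.

\end{thebibliography}

\end{document}
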